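\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\nw}{\newcommand}
\nw{\A}{\mathcal{A}} \nw{\D}{\mathcal{D}} \nw{\E}{\mathcal{E}} \nw{\F}{\mathcal{F}}
\nw{\M}{\mathcal{M}} \nw{\T}{\mathcal{T}} \nw{\X}{\mathcal{X}} \nw{\Y}{\mathcal{Y}}
\nw{\cZ}{\mathcal{Z}} \nw{\cR}{\mathcal{R}}
\nw{\C}{\mathbb{C}} \nw{\N}{\mathbb{N}} \nw{\R}{\mathbb{R}} \nw{\Z}{\mathbb{Z}}
\nw{\sB}{\mathscr{B}} \nw{\sD}{\mathscr{D}} \nw{\sG}{\mathscr{G}}
\nw{\sH}{\mathscr{H}} \nw{\sM}{\mathscr{M}} \nw{\fm}{\mathfrak{m}}
\nw{\al}{\alpha} \nw{\be}{\beta} \nw{\ga}{\gamma} \nw{\de}{\delta} \nw{\e}{\varepsilon}
\nw{\ka}{\kappa} \nw{\la}{\lambda} \nw{\x}{\xi} \nw{\y}{\eta} \nw{\s}{\sigma}
\nw{\fy}{\varphi} \nw{\om}{\omega} \nw{\Ga}{\Gamma} \nw{\De}{\Delta}
\nw{\p}{\partial} \nw{\I}{\infty} \nw{\lec}{\lesssim} \nw{\gec}{\gtrsim}
\nw{\emb}{\hookrightarrow} \nw{\supp}{\operatorname{supp}} \nw{\re}{\operatorname{Re}}
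\nw{\LR}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\title[The maximal space on the Fourier half space]{The maximal space for global wellposedness of nonlinear evolution equations on the Fourier half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakanishi and Wang solved globally the evolution equations built from Fourier multipliers and an analytic nonlinearity, for data whose Fourier transform lives on a half space and is integrable in the directions parallel to the boundary. We replace the integrability by a weaker condition, in which the frequencies within distance $O(1/p)$ of the boundary are measured in a majorant $L^p$ norm. We prove global wellposedness in the resulting space, and show that it is the largest reflection invariant space in which such a theorem can hold. It contains the endpoint Sobolev data of regularity $(d-1)/2$. The solution map is continuous, not merely sequentially, both in the new space and in the original one. The last two statements answer questions left open by Nakanishi and Wang. We also weaken their semi-linear hypothesis on the symbols to one that admits quasi-linear diffusion and is necessary for the forced linear problem.
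\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{GEE}
 \p_t u=L(D)u+N(D)\sH(M(D)u),\qquad u(0)=u_0,
\end{equation}
for $u(t,x):\R^{1+d}\to\C^{n_1}$. The operators are Fourier multipliers, whose symbols $\hat L,\hat M,\hat N$ are matrices of sizes $n_1\times n_1$, $n_2\times n_1$ and $n_1\times n_3$. The nonlinearity $\sH$ is a holomorphic map from a neighborhood of $0\in\C^{n_2}$ to $\C^{n_3}$, with $\sH(0)=0$ and $\sH'(0)=0$.

When $\hat u_0$ is supported in a half space, nonlinear interactions can only move frequencies away from its boundary. This leads to global solutions for large and very rough data, at the cost that they are complex valued. For Fourier support in an octant, such solutions were constructed by Feichtinger, Gr\"ochenig, Li and Wang \cite{FGLW} for the Navier-Stokes equations, and by Chen, Wang and Wang \cite{CWW} for semi-linear heat equations, using exponentially decaying weights in frequency. Nakanishi and Wang \cite{NW} then treated the general system \eqref{GEE} on the whole half space. They constructed a locally convex space $\X\emb\sD'(\R^d)$ and proved global wellposedness in $\F^{-1}\X$ for symbols of semi-linear type. As far as we know, this is still the most general result. Kondo and Okamoto \cite{KO} have recently used it to prove norm inflation for derivative Schr\"odinger equations.

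Three questions remain from \cite{NW}. The first is the size of the data space. It is shown in \cite[Section 6]{NW} that $\X$ cannot be enlarged along the Sobolev or Besov scales, but the maximal space is not identified. In particular, for $d\ge2$ and data in $H^s(\R^d)$, the theorem applies if $s>\frac{d-1}2$ and fails if $s<\frac{d-1}2$, and the endpoint is left open. The second is the continuity of the solution map, which is proved only along sequences. Its topological continuity is raised as a problem just before \cite[Corollary 4.2]{NW}. The third is the class of equations, as the nonlinear term has to lose strictly fewer derivatives parallel to the boundary than $L$ recovers. We settle all three.

\subsection{Global wellposedness results}
We write $\x=(\x_1,\x^\perp)$ and work on the half space $\x_1\ge0$. Any other direction is reached by a rotation. Let $\R^d_{<l}:=\{\x_1<l\}$, and similarly for other inequalities, and let
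\[
 S_l:=(0,l)\times\R^{d-1},\qquad Q_k:=k+[0,1)^{d-1}\quad(k\in\Z^{d-1}).
\]
For a sequence $b:\Z^{d-1}\to[0,\I]$ and an even integer $p=2n\ge2$, put
\begin{equation}\label{def p}
 \|b\|_{(p)}:=\Big[\sum_{k_1+\dots+k_n=k_{n+1}+\dots+k_{2n}}b_{k_1}\cdots b_{k_{2n}}\Big]^{1/p}.
\end{equation}
When finite, this is the $L^p$ norm of $b^\vee(y):=\sum_kb_ke^{ik\cdot y}$ on the torus $\mathbb T^{d-1}$ of measure one. The \emph{cell masses} of a measure $\mu$ are $|\mu|(\R\times Q_k)$, and $\|\mu\|_{(p)}$ denotes the norm \eqref{def p} of this sequence.

Let $\Y$ be the set of $F\in\sD'(\R^d)$ satisfying the next two conditions.
\begin{description}
\item[(Y-i) Decay at the boundary in the majorant norms] On some $\R^d_{<a}$ with $a>0$, $F$ is a Radon measure $\fm$ such that $|\fm|(\R^d_{\le0})=0$ and
\[
 \lim_{2\N\ni p\to\I}\|1_{S_{l/p}}\fm\|_{(p)}=0\quad\text{for every }l>0.
\]
\item[(Y-ii) Finite majorant norms on slabs] For every $l>0$ and $p\in2\N$, the restriction of $F$ to $\R^d_{<l}$ is a finite sum $\sum_\al\p^\al\mu_\al$, where $\mu_\al$ are Radon measures with $\|\mu_\al\|_{(p)}<\I$.
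\end{description}
Replacing each $\|\cdot\|_{(p)}$ by the total variation, which is the case $p=\I$, gives the conditions (X-i)--(X-ii) that define $\X$ in \cite{NW}. In Section \ref{s:space} we give $\Y$ a locally convex topology with continuous embeddings $\X\emb\Y\emb\sD'(\R^d)$. We have $\X=\Y$ for $d=1$, and $\X\ne\Y$ for $d\ge2$.

Let $\sM$ be the Fr\'echet space of $a\in C^\I(\R^d_{>0})$ with the seminorms
\[
 \sup_{S_1}|a|,\qquad \sup_{1/n<\x_1<n}|\p^\al a|\quad(n\ge2,\ \al\in\N_0^d).
\]
It is called $Y$ in \cite{NW}. Our hypothesis on the symbols is as follows.
\begin{description}
\item[(C-i) Coefficients integrable in time] $\hat L,\hat M,\hat N$ are smooth on $\R^d_{>0}$. The entries of $\hat M$ and of $e^{t\hat L}$, $0\le t\le1$, form a bounded subset of $\sM$. The function
\[
 \x\mapsto\int_0^1|\p_\x^\al(e^{t\hat L(\x)}\hat N(\x))|\,dt
\]
is bounded on $\{1/n<\x_1<n\}$ for all $n$ and $\al$, and on $S_1$ for $\al=0$.
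\end{description}
The hypothesis (C-s) of \cite{NW} asks, in place of the last requirement, that $t^\theta e^{t\hat L}\hat N$ be bounded in $\sM$ for $0<t<1$, with some $\theta\in[0,1)$. So (C-s) implies (C-i). For $d\ge2$, the pair $L=N=\De$ satisfies (C-i) but not (C-s).

Let $\cZ$ be $\X$ or $\Y$. A \emph{solution} means $\hat u\in C([0,\I);\cZ^{n_1})$ such that
\begin{equation}\label{Duh}
 \hat u(t)=e^{t\hat L}\hat u_0+\int_0^te^{(t-s)\hat L}\hat N\hat\sH(\hat M\hat u(s))\,ds\quad\text{in }\sD'(\R^d_{>0}),
\end{equation}
where $\hat\sH$ is the Taylor series of $\sH$ with products replaced by convolutions (see Section \ref{s:conv}). By (Y-i), an element of $\Y$ is determined by its restriction to $\R^d_{>0}$.

\begin{thm}\label{thm:main}
Let $d\in\N$, assume {\rm(C-i)}, and let $\cZ$ be either $\Y$ or $\X$, the latter with the inductive limit topology of \cite{NW}. For every $\hat u_0\in\cZ^{n_1}$, the problem \eqref{GEE} has exactly one solution $\hat u\in C([0,\I);\cZ^{n_1})$. For every $T<\I$, the map $\hat u_0\mapsto\hat u$ is continuous from $\cZ^{n_1}$ to $C([0,T];\cZ^{n_1})$ with the topology of uniform convergence.
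\end{thm}
The map is in fact locally Lipschitz for each member of a defining family of seminorms, see Theorem \ref{thm:ex}.

\begin{cor}\label{cor:Hs}
Let $d\ge2$. The space $\{u_0\in H^s(\R^d)\mid\supp\hat u_0\subset\R^d_{\ge0}\}$ is contained in $\F^{-1}\Y$ if and only if $s\ge\frac{d-1}2$, and then the embedding is continuous. Hence, under {\rm(C-i)}, all such data with $s=\frac{d-1}2$ have global solutions in $\F^{-1}\Y$, depending continuously on the data.
\end{cor}

\subsection{Optimality results}
Let $F^\flat(\x):=F(\x_1,-\x^\perp)$. For $a\in\sM$, consider the system
\begin{equation}\label{model}
 \p_tu_1=iu_1,\quad \p_tu_2=0,\quad \p_tu_3=(a(D)u_1)(a^\flat(D)u_2)(1+u_3)^2,
\end{equation}
which satisfies (C-s) with $\theta=0$. These systems already detect every distribution outside $\Y$, however it is approximated by test functions in $\sD_{>0}:=\sD(\R^d_{>0})$.

\begin{thm}\label{thm:max}
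For $F\in\sD'(\R^d)$, the following are equivalent.
\begin{enumerate}
\item $F\in\Y$.
\item There is a sequence $F_j\in\sD_{>0}$ converging to $F$ in $\sD'(\R^d)$ such that, for each $a\in\sM$, the solutions $\hat u(t)$ of \eqref{model} with $\hat u(0)=(F_j,F_j^\flat,0)$ are bounded in $\sD'(\R^d)^3$, uniformly in $j\in\N$ and $t\in[0,2\pi]$.
\end{enumerate}
\end{thm}
Thus $\Y$ is maximal in the following sense. Let $Z\emb\sD'(\R^d)$ be a topological vector space on which $\flat$ acts continuously and in which $\sD_{>0}$ is sequentially dense. Suppose that for all systems satisfying (C-s), the solutions converge in $C([0,2\pi];\sD')$ whenever data in $\sD_{>0}$ converge in $Z$. Then $Z\subset\Y$. The space $\Y$ itself has all these properties. Some symmetry is needed to speak of a largest space: the convolution powers of $F=\sum_{k\ge1}\de_{e_1+ke_2}$ leave every compact set, and so do those of $F^\flat$, but $F*F^\flat$ diverges.

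The hypothesis (C-i) is dictated by the linear problem with forcing.

\begin{thm}\label{thm:coeff}
Let $\hat L,\hat M,\hat N$ be smooth on $\R^d_{>0}$. Then {\rm(C-i)} holds if and only if, for all $F\in\X^{n_1}$, $G\in\X^{n_3}$ and $\phi\in C([0,1])$, the distribution $\hat MF$ on $\R^d_{>0}$ extends to an element of $\Y^{n_2}$, and the solution on $\R^d_{>0}$ of
\[
 \p_tU=\hat LU+\phi(t)\hat NG,\qquad U(0)=F,
\]
extends to an element of $C([0,1];\Y^{n_1})$.
\end{thm}
Both theorems concern the class of equations as a whole. A particular nonlinear equation may have smoothing or cancellations that allow more.

\subsection{Outline of the paper}
In Section \ref{s:space}, we describe $\X$ and $\Y$ by explicit seminorms. There are two main points. One is an $n$-linear convolution estimate with a constant only exponential in $n$ (Lemma \ref{lem:multi}). The other is to give a derivative of order $m$ located at $\x_1=s$ the weight $\exp(s\Phi(m/s))$, with $\Phi$ convex. These weights are submultiplicative, and yet they grow fast enough to recover the inductive limit topology of $\X$.

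In Section \ref{s:conv}, we estimate convolutions and multipliers in these seminorms.

In Section \ref{s:GWP}, we prove Theorem \ref{thm:main}. The data are made small by the factor $e^{-\la\x_1}$. This is in the spirit of the weights of \cite{FGLW,CWW}, and the invariance of \eqref{GEE} under this factor is noted in \cite[Section 4]{NW}. We take the supremum in time before the norm in frequency, as in \cite{CL,LS} and \cite[Section 7]{NW}. Uniqueness among all continuous solutions needs a separate argument, modelled on that of Yudovich \cite{Yu}.

Section \ref{s:opt} proves Theorems \ref{thm:max} and \ref{thm:coeff}. Section \ref{s:ex} proves Corollary \ref{cor:Hs} and gives examples.

\subsection{Notations}
The Fourier transform is normalized by $\F(uv)=\hat u*\hat v$, and $\F^{-1}Z$ has the topology transported from $Z$. All arguments take place on the Fourier side. The seminorm of a vector or matrix is the sum of those of its entries. Let $\|\fy\|_m:=\max_{|\al|\le m}\sup|\p^\al\fy|$. Fix $\chi\in C^\I(\R;[0,1])$, equal to $1$ on $(-\I,1]$ and to $0$ on $[2,\I)$. Let $X^l$ be the multiplication by $\chi(\x_1/l)$, and $X_l:=1-X^l$. The compact sets $O_j:=\{\x_1\ge1/j,\ |\x|\le j\}$ exhaust $\R^d_{>0}$.

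A \emph{measure on $S_l$} is a complex Radon measure $\mu$ on $\R^d_{<l}$ with $|\mu|(\R^d_{\le0})=0$. It is extended by zero when necessary, and convolutions of such measures are restricted to $S_l$.

The norm $\|b\|_{(p)}$ is translation invariant, non-decreasing in $b$ and in $p$, and lies between $\sup b_k$ and $\sum b_k$. The monotonicity in $b$ is the majorant property of even exponents, due to Hardy and Littlewood \cite{HL}. Since \eqref{def p} has non-negative terms, the usual convergence theorems apply to it. In particular, the triangle and H\"older inequalities on the torus carry over from finitely supported sequences to all $b\ge0$.

We use the following consequence of the Hahn-Banach and Riesz theorems and the Leibniz rule.
\begin{description}
\item[(R)] If $|G(\fy)|\le A\|\fy\|_m$ for all $\fy\in\sD(\R^d)$, and a smooth function $\om$ equals $1$ near $\supp G$, then $G=\sum_{|\al|\le m}\p^\al\mu_\al$, with measures supported in $\supp\om$ and of total variation at most $C_{m,d}\|\om\|_mA$.
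\end{description}

\section{Spaces of measures and distributions on the half space}\label{s:space}
\subsection{Algebras of measures}
For a measure $\mu$ on $\R^d_{>0}$ and $l>0$, let
\[
 [\mu]_l:=\sup_{q\in\N}\|1_{S_{l/q}}\mu\|_{(2q)},\qquad C_d:=2^{d+1}.
\]
Let $\nu_1,\dots,\nu_n$ be positive measures with cell masses $b^1,\dots,b^n$, and let $c$ be the cell masses of their convolution. A sum of $n$ cubes $Q_k$ is a union of $n^{d-1}$ such cubes, so
\begin{equation}\label{cells}
 c_k\le\sum_i(b^1*\dots*b^n)_{k-i},\qquad (b^1*\dots*b^n)_k\le\sum_ic_{k+i},
\end{equation}
where $i$ runs over $\{0,\dots,n-1\}^{d-1}$.

\begin{lem}\label{lem:multi}
For all $n\in\N$, $l>0$ and positive measures $\nu_1,\dots,\nu_n$ on $\R^d_{>0}$,
\[
 [\nu_1*\dots*\nu_n]_l\le C_d^n\prod_{j=1}^n[\nu_j]_{3l}.
\]
\end{lem}
\begin{proof}
Fix $q\in\N$. For $1\le i\le n$, let $\nu_j^i$ be the restriction of $\nu_j$ to $\frac{(i-1)l}{nq}<\x_1\le\frac{il}{nq}$. On $S_{l/q}$, the convolution is the sum of $\nu_1^{i_1}*\dots*\nu_n^{i_n}$ over the indices with $\sum_j(i_j-1)<n$, that is, $\sum_ji_j<2n$. There are at most $\binom{2n-1}n\le4^n$ of them. For each one, let $q_j:=\lceil2nq/i_j\rceil$. Then $\sum_j1/q_j\le1/q$. Also $q_j<3nq/i_j$, so $\nu_j^{i_j}$ is carried by $S_{3l/q_j}$. By \eqref{cells} and H\"older,
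\[
 \|\nu_1^{i_1}*\dots*\nu_n^{i_n}\|_{(2q)}\le n^{d-1}\prod_j\|\nu_j^{i_j}\|_{(2q_j)}\le n^{d-1}\prod_j[\nu_j]_{3l}.
\]
It remains to note that $n^{d-1}4^n\le C_d^n$.
\end{proof}

We turn this into a submultiplicative norm by taking the convex hull of a multiplicative set, a standard device for locally multiplicatively convex algebras \cite{Mi}.

\begin{defn}
Let $\Pi_l$ be the set of products $\nu_1*\dots*\nu_n$, $n\in\N$, of positive measures on $S_l$ with $[\nu_j]_{3l}\le1/C_d$. For a measure $\mu$ on $S_l$, let
\[
 \|\mu\|_{\E_l}:=\inf\Big\{\sum_{i\in\N}c_i\ \Big|\ |\mu|\le\sum_{i\in\N}c_i\varpi_i,\ c_i\ge0,\ \varpi_i\in\Pi_l\Big\}.
\]
Let $\E_l$ consist of the $\mu$ of finite norm with $\|1_{S_l\setminus O_j}\mu\|_{\E_l}\to0$ as $j\to\I$. Let $\M_l$ be the space of finite measures on $S_l$, normed by the total variation.
\end{defn}

\begin{lem}\label{lem:E}
For $E_l=\M_l$ and for $E_l=\E_l$, the following hold.
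\begin{enumerate}
\item[(E1)] $E_l$ is a Banach space. If $|\nu|\le|\mu|$ and $\mu\in E_l$, then $\nu\in E_l$ and $\|\nu\|_{E_l}\le\|\mu\|_{E_l}$.
\item[(E2)] $\M_l\subset E_l$ and $[\mu]_l\le\|\mu\|_{E_l}\le C_d|\mu|(S_l)$.
\item[(E3)] If $\mu\in E_l$, and $a_i$ are uniformly bounded Borel functions tending to $0$ uniformly on each $O_j$, then $a_i\mu\to0$ in $E_l$.
\item[(E4)] $E_l$ is an algebra, and $\|\mu*\nu\|_{E_l}\le\|\mu\|_{E_l}\|\nu\|_{E_l}$.
\item[(E5)] For $l<l'$, the restriction $E_{l'}\to E_l$ has norm at most $1$.
\end{enumerate}
Moreover, $\|\mu\|_{\E_l}\le C_d[\mu]_{3l}$ and, with limits as $q\to\I$,
\begin{equation}\label{in E}
 \big([\mu]_{3l}<\I,\ \|1_{S_{3l/q}}\mu\|_{(2q)}\to0\big)\ \Rightarrow\ \mu\in\E_l\ \Rightarrow\ \|1_{S_{l/q}}\mu\|_{(2q)}\to0.
\end{equation}
\end{lem}
\begin{proof}
Only $\E_l$ needs a proof. Lemma \ref{lem:multi} gives $[\varpi]_l\le1$ on $\Pi_l$, so $[\mu]_l\le\|\mu\|_{\E_l}$. Using a single factor gives $\|\mu\|_{\E_l}\le C_d[\mu]_{3l}\le C_d|\mu|(S_l)$. This proves (E2). By definition, the norm is monotone in $|\mu|$ and countably subadditive, and it controls the cell masses. Hence the measures of finite norm form a Banach space. The norm is submultiplicative because $\Pi_l*\Pi_l\subset\Pi_l$. The subspace $\E_l$ is the closure of the algebra of measures carried by some $O_j$. This gives (E1), (E3) and (E4). Restriction maps $\Pi_{l'}$ into $\Pi_l$, which gives (E5).

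Under the first hypothesis of \eqref{in E} we have $[1_{S_l\setminus O_j}\mu]_{3l}\to0$. Indeed, the large $q$ contribute little uniformly in $j$, and dominated convergence applies to each remaining $q$. The second implication follows from $\|1_{S_{l/q}}\mu\|_{(2q)}\le[1_{S_l\setminus O_j}\mu]_l$ for $q>lj$.
\end{proof}

\subsection{Weights and seminorms}
From now on, $E_l$ is either of these two families. For $\ka\ge0$, let $\A_l^\ka$ be the space of families $f=(f_\al)_{\al\in\N_0^d}$ such that $f_\al\in E_l$ is carried by $\{\ka\x_1\ge|\al|\}$. Only those with $|\al|\le\ka l$ can be non-zero, so $\A_l^\ka$ is a Banach space with the norm $\sum_\al\|f_\al\|_{E_l}$. Let
\[
 \A_l:=\bigcup_{\ka\ge0}\A_l^\ka,\qquad \pi f:=\sum_\al\p^\al f_\al\in\sD'(\R^d_{<l}).
\]
Thus $\A_l$ consists of the finite families in which $f_\al$ vanishes near $\x_1=0$ for $\al\ne0$. In particular, $\pi f$ is determined by its restriction to $S_l$. We call $f$ a \emph{lift} of $F$ if $\pi f=F$ on $\R^d_{<l}$.

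The letter $\Phi$ always denotes a convex function $[0,\I)\to[0,\I)$ with $\Phi(0)=0$. A statement holds \emph{for large $\Phi$} if it holds for all $\Phi\ge\Phi_0$, for some $\Phi_0$. For $\la\ge0$, $m\in\N_0$ and $s>0$, let
\[
 W(m,s)=W_{\Phi,\la}(m,s):=\exp\big(s\Phi(m/s)-\la s\big).
\]

\begin{lem}\label{lem:W}
We have
\begin{equation}\label{submult}
 W(m+m',s+s')\le W(m,s)W(m',s').
\end{equation}
Let $G:\N\times(0,l]\to[1,\I)$ be locally bounded. Then for large $\Phi$ and all $\la\ge0$, $m\ge1$ and $0<s\le l$,
\begin{equation}\label{growth}
 W_{\Phi,\la}(m,s)\ge G(m,s)W_{\Phi,\la}(m-1,s).
\end{equation}
In particular, $W_{\Phi,0}\ge G$.
\end{lem}
\begin{proof}
The inequality \eqref{submult} is the convexity of $\Phi$. Let $g(r)$ be the supremum of $\log G$ over the compact set $\{(m,s)\mid m/s\le r\}$, and $0$ if that set is empty. Then $g$ is finite and non-decreasing, so $\Phi_0(r):=\int_0^{2r}g$ is convex and $\Phi_0(r)\ge rg(r)$. For $\Phi\ge\Phi_0$, convexity gives $\Phi(\frac{m-1}s)\le\frac{m-1}m\Phi(\frac ms)$. Hence
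\[
 s\Phi(\tfrac ms)-s\Phi(\tfrac{m-1}s)\ge\tfrac sm\Phi(\tfrac ms)\ge g(\tfrac ms)\ge\log G(m,s).\qedhere
\]
\end{proof}

\begin{defn}
For $f\in\A_l$, let
\[
 \|f\|=\|f\|_{l,\Phi,\la}:=\sum_\al\|W_{\Phi,\la}(|\al|,\x_1)f_\al\|_{E_l}.
\]
Let $\cZ=\cZ[E]$ be the space of $F\in\sD'(\R^d)$ having a lift in $\A_l$ for every $l>0$, with the topology given by all the seminorms
\[
 P(F)=P_{l,\Phi,\la}(F):=\inf\{\|f\|_{l,\Phi,\la}\mid f\in\A_l\text{ is a lift of }F\}.
\]
\end{defn}
On a fixed $\A_l^\ka$, all these norms are equivalent to the unweighted one, since $e^{-\la l}\le W\le e^{l\Phi(\ka)}$ where the measures live. By (E1) and (E3),
\begin{equation}\label{small}
 e^{-\la l}P_{l,\Phi,0}\le P_{l,\Phi,\la}\le P_{l,\Phi,0},\qquad \lim_{\la\to\I}\|f\|_{l,\Phi,\la}=0.
\end{equation}
If $\fy$ ranges over a bounded set of $\sD(\R^d_{<l})$, then Lemma \ref{lem:W} gives $|\p^\al\fy|\lec W_{\Phi,0}(|\al|,\x_1)$ on $S_l$, uniformly in $\al$, for large $\Phi$. So $|F(\fy)|\lec P_{l,\Phi,0}(F)$ by (E2). Thus $\cZ[\M]\emb\cZ[\E]\emb\sD'(\R^d)$.

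\subsection{Characterization of $\Y$}
\begin{prop}\label{prop:Y}
As sets, $\cZ[\E]=\Y$.
\end{prop}
We give $\Y$ the topology of $\cZ[\E]$.
\begin{proof}
Let $F\in\cZ[\E]$. Near the boundary, $F$ equals the component $f_0$ of any lift, so \eqref{in E} gives (Y-i). A lift in $\A_{ql}$ satisfies $\|1_{S_l}f_\al\|_{(2q)}\le[f_\al]_{ql}<\I$, which gives (Y-ii).

Conversely, let $F\in\Y$ and $l>0$. By (Y-i), there is $q_0>3l/a$ such that $\|1_{S_{3l/q}}\fm\|_{(2q)}\le1$ for $q\ge q_0$. Let $\de:=l/q_0$. Then $\|X^\de\fm\|_{(2q)}\le1$ for $q\le q_0$, so $X^\de F$ restricts to an element of $\E_l$ by \eqref{in E}. Next use (Y-ii) with $p=2q_1$, where $q_1\ge3l/\de$. By the Leibniz rule, $X_\de F=\sum\p^\al g_\al$ on $\R^d_{<l}$, with $g_\al$ carried by $\x_1\ge\de$ and $\|g_\al\|_{(2q_1)}<\I$. The norm $\|1_{S_{3l/q}}g_\al\|_{(2q)}$ is finite for $q<q_1$ and zero for $q\ge q_1$. Hence $g_\al\in\E_l$, and $F$ has a lift in $\A_l$.
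\end{proof}

\subsection{The topology of $\X$}
We recall what is needed from \cite[Definitions 2.1--2.2, Lemma 2.4, Proposition 2.5]{NW}. Let $\rho^m_l(F)$ be the supremum of $|F(\fy)|$ over $\fy\in\sD(\R^d_{<l})$ whose derivatives of order at most $m$ are bounded by $1$ on $\R^d_{\ge0}$. Then $\X$ is the locally convex inductive limit of the Banach spaces $\X^{\mu,\nu}$ with the unit balls
\[
 \{F\mid\rho_l^{\mu(l)}(F)\le\nu(l)\text{ for all }l>0\},
\]
where $\mu,\nu$ are continuous non-decreasing functions on $[0,\I)$ vanishing at $0$. For each $0$-neighborhood $\mathcal U$ in $\X$, there are $R,l>0$ and continuous non-decreasing functions $N_m>0$ on $(0,\I)$ with the following property. The set $\mathcal U$ contains every finite sum $G_*+\sum_{m\ge0}G_m$ of elements of $\X$ such that $\supp G_*\subset\R^d_{\ge l}$, $G_0$ is a measure of total variation at most $R$, and $\rho^m_s(G_m)\le N_m(s)$ for all $m\ge1$ and $s>0$.

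\begin{prop}\label{prop:X}
As topological vector spaces, $\cZ[\M]=\X$.
\end{prop}
\begin{proof}
Let $F$ be in the unit ball of $\X^{\mu,\nu}$, and let $\de>0$ satisfy $\mu(3\de)<1$. On $\R^d_{<l}$ we have $F=X^\de F+X_\de X^lF$. The first term is a measure of total variation at most $\nu(3\de)$, with no mass on $\R^d_{\le0}$. To the second we apply (R), with an integer $m\ge\mu(3l)$ and $\om=X_{\de/3}1$. This yields lifts in a bounded subset of a single $\A_l^\ka$. So each seminorm $P$ is bounded on that unit ball, and $\X\emb\cZ[\M]$.

Finite measures belong to $W^{-1,1}$, so $\cZ[\M]\subset\X$ as sets. Given $\mathcal U$, take $R,l,N_m$ as above, and choose $\Phi$ by Lemma \ref{lem:W} such that $W_{\Phi,0}(m,s)\ge1/N_m(s)$ for $m\ge1$ and $s\le l$. Let $F$ have a lift with $\|f\|_{l,\Phi,0}<\min(1,R)$. Extend each $f_\al$ by zero, and put $G_m:=\sum_{|\al|=m}\p^\al f_\al$ and $G_*:=F-\sum_mG_m$. Then $G_0$ and $G_*$ are as required, while for $m\ge1$,
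\[
 \rho_s^m(G_m)\le\sum_{|\al|=m}|f_\al|(S_s)\le N_m(s)\sum_{|\al|=m}\int\frac{d|f_\al|(\x)}{N_m(\x_1)}\le N_m(s).
\]
Hence $F\in\mathcal U$, so $\mathcal U$ is a $0$-neighborhood in $\cZ[\M]$.
\end{proof}

\section{Convolution and multipliers}\label{s:conv}
For $f,g\in\A_l^\ka$, let $(f*g)_\ga:=\sum_{\al+\be=\ga}f_\al*g_\be$. The condition $\ka\x_1\ge|\al|$ is preserved under addition. So by (E1), (E4) and \eqref{submult}, $\A_l^\ka$ is a commutative Banach algebra, with $\|f*g\|\le\|f\|\|g\|$ for all $\Phi,\la$. By Fubini, for $\fy\in\sD(\R^d_{<l})$,
\begin{equation}\label{conv}
 \pi(f*g)(\fy)=\sum_\al(-1)^{|\al|}\int(\pi g)\big(\p^\al\fy(\cdot+\y)\big)\,df_\al(\y).
\end{equation}
By symmetry, it follows that $\pi(f*g)$ depends only on $\pi f$ and $\pi g$. It is compatible with restriction to thinner slabs by (E5). This defines the convolution on $\cZ$, which on $\X$ is that of \cite{NW}, and
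\[
 P(F*G)\le P(F)P(G).
\]

\begin{lem}\label{lem:analytic}
Let $\sG(z)=\sum_{|\ga|\ge1}c_\ga z^\ga$ converge near $0\in\C^n$, and let $\tilde\sG(r):=\sum|\ga||c_\ga|r^{|\ga|-1}$. Then $\hat\sG(f):=\sum c_\ga f^{*\ga}$ converges in $\A_l^\ka$ for all $f\in(\A_l^\ka)^n$, and
\begin{equation}\label{Lip}
 \|f\|,\|g\|\le r\ \Rightarrow\ \|\hat\sG(f)-\hat\sG(g)\|\le\tilde\sG(r)\|f-g\|.
\end{equation}
The same series defines a continuous map $\hat\sG:\cZ^n\to\cZ$.
\end{lem}
\begin{proof}
By \eqref{small}, the series converges absolutely in one of the equivalent norms of $\A_l^\ka$. Applying $\pi$ shows that it converges in $\cZ$ as well. The estimate \eqref{Lip} follows by telescoping each monomial, and for the same reason it holds for each $P$. By \eqref{small}, any given point of $\cZ^n$ lies in the open set $\{P_{l,\Phi,\la}<r\}$ for large $\la$, and $P_{l,\Phi,\la}$ is equivalent to $P_{l,\Phi,0}$. This gives the continuity.
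\end{proof}

For $a\in\sM$ and $f\in\A_l^\ka$, define $af\in\A_l^\ka$ by
\begin{equation}\label{Leib}
 (af)_\ga:=\sum_\be\tbinom{\ga+\be}\be\big((-\p)^\be a\big)f_{\ga+\be}.
\end{equation}
The derivatives of $a$ meet only measures carried by $\x_1\ge1/\ka$, where they are bounded. The Leibniz rule gives $\pi(af)=a\,\pi f$ on $S_l$. So for $F\in\cZ$ there is a unique $aF\in\cZ$ which is the usual product on $\R^d_{>0}$.

Call a family $\Ga=(\Ga_\be)_{\be\in\N_0^d}$ of non-negative Borel functions on $S_l$ \emph{admissible} if $A:=\sup\Ga_0<\I$ and each $\Ga_\be$ is bounded on $\{s\le\x_1<l\}$ for every $s>0$. Define $\Ga f$ by \eqref{Leib} with $\Ga_\be$ in place of $(-\p)^\be a$.

\begin{lem}\label{lem:mult}
Let $\Ga$ be admissible. For large $\Phi$, and all $\la\ge0$, $f\in\A_l$, $\al\in\N_0^d$ and $\x\in S_l$, we have $\|\Ga f\|\le(A+1)\|f\|$ and
\begin{equation}\label{dual}
 \sum_{\be\le\al}\tbinom\al\be\Ga_\be(\x)W(|\al-\be|,\x_1)\le(A+1)W(|\al|,\x_1).
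\end{equation}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:W} with
\[
 G(m,s):=2^m\big(1+\sup\{\Ga_\be(\x)\mid|\be|\le m,\ s/2\le\x_1<l\}\big).
\]
As $W$ is non-decreasing in $m$, we get $\Ga_\be W(|\al-\be|,\x_1)\le2^{-|\al|}W(|\al|,\x_1)$ for $0\ne\be\le\al$. Both claims follow, since $\sum_{\be\le\al}\binom\al\be=2^{|\al|}$.
\end{proof}
If $a$ ranges over a bounded set of $\sM$, then $\Ga_\be:=\sup_a|\p^\be a|$ is admissible, and the same proof gives $\|af\|\le(A+1)\|f\|$ and $P(aF)\le(A+1)P(F)$. The constant does not depend on $\Phi$, $\la$ or $\ka$.

\begin{lem}\label{lem:dense}
There are linear maps $I_\e:\cZ\to\sD_{>0}$, commuting with $\flat$, such that $I_\e F\to F$ in $\cZ$ as $\e\to+0$, for each $F\in\cZ$.
\end{lem}
For $\X$, this is essentially \cite[Proposition 2.6]{NW}.
\begin{proof}
Take $0\le\zeta=\zeta^\flat\in\sD_{>0}$ of integral $1$, supported in the unit ball. Let $\zeta_\e:=\e^{-d}\zeta(\cdot/\e)$, $\psi_\e:=X_\e\chi(\e|\x|)$ and $I_\e F:=\zeta_\e*(\psi_\e F)$ for $0<\e\le1$. The $\psi_\e$ are bounded in $\sM$, and $P(\zeta_\e)\le C_d$. So the maps $I_\e$ are equicontinuous. By (E3), $\psi_\de F\to F$ in $\cZ$ as $\de\to+0$. It therefore suffices to treat $G=\psi_\de F$ with $\de$ fixed. For small $\e$,
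\[
 G-I_\e G=\sum_{j=1}^d\tau_{j,\e}*\p_jG,\qquad \tau_{j,\e}(\fy):=\int_0^1\!\!\int \y_j\fy(r\y)\zeta_\e(\y)\,d\y\,dr.
\]
Here $\p_jG\in\cZ$, since $G$ has lifts carried by $\x_1\ge\de$. Each $\tau_{j,\e}$ is a measure on $\R^d_{>0}$ of total variation at most $\e$. Hence $P(G-I_\e G)=O(\e)$.
\end{proof}

\section{Global wellposedness}\label{s:GWP}
Assume (C-i), fix $T\ge1$, and let $K(t,\x):=e^{t\hat L(\x)}\hat N(\x)$. By the group property, $e^{t\hat L}$ is bounded in $\sM$ for $0\le t\le T$. Let
\begin{equation}\label{def Ga}
 K_\be(t,\x):=\sup_{t\le\tau\le T}|\p_\x^\be K(\tau,\x)|,\qquad \Ga_\be(\x):=\int_0^TK_\be(t,\x)\,dt.
\end{equation}
This $\Ga$ is admissible on every slab. Indeed, $K_\be$ is non-increasing in $t$, so $\Ga_\be\le T\int_0^1K_\be\,dt$. The last integral is bounded as required by (C-i), after applying the Leibniz rule to $K(\tau)=e^{(\tau-t)\hat L}K(t)$.

\subsection{Existence and continuous dependence}
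\begin{thm}\label{thm:ex}
Assume {\rm(C-i)}, and let $\cZ$ be $\X$ or $\Y$. To each $F\in\cZ^{n_1}$ one can assign a solution $U_F\in C([0,\I);\cZ^{n_1})$ with $U_F(0)=F$, in such a way that the following holds. For all $l>0$ and $T\ge1$ there are $\e,C>0$ such that, for large $\Phi$, all $\la\ge0$ and $P=P_{l,\Phi,\la}$,
\begin{equation}\label{flow}
 P(F),P(F')<\e\ \Rightarrow\ \sup_{0\le t\le T}P\big(U_F(t)-U_{F'}(t)\big)\le CP(F-F').
\end{equation}
\end{thm}
By \eqref{small}, the open sets $\{P_{l,\Phi,\la}<\e\}$, $\la\ge0$, cover $\cZ^{n_1}$. So \eqref{flow} implies the continuity asserted in Theorem \ref{thm:main}.
\begin{proof}
Let $\A^\ka_{l,T}$ be the space of $f\in C([0,T];\A_l^\ka)$ having a majorant, that is, some $m\in\A_l^\ka$ with $|f_\al(t)|\le m_\al$ for all $\al$ and $t$. Let $\|f\|_T$ be the infimum of $\|m\|$ over the majorants. Majorants can be summed and convolved, so $\A_{l,T}^\ka$ is a Banach algebra, and \eqref{Lip} holds in it.

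For $f\in(\A^\ka_{l,T})^{n_3}$ with majorant $m$, we define $\D f(t):=\int_0^tK(t-s)f(s)\,ds$, where $K$ acts by \eqref{Leib}. Each component of the integrand is a linear combination of terms $\p^\be K(t-s,\x)f_\al(s)$ with $\be\le\al$. Restricted to $O_j$, such a term is continuous in $(t,s)$ with values in $E_l$. Its integral is continuous in $t$ and bounded by $\Ga_\be m_\al\in E_l$. By (E3), these integrals converge as $j\to\I$, uniformly in $t$. Hence $\D f$ is continuous and is majorized by means of $\Ga m$. Moreover,
\[
 \pi\D f(t)=\int_0^tK(t-s)\pi f(s)\,ds\quad\text{in }\sD'(S_l).
\]
For $g\in(\A_l^\ka)^{n_1}$, the curve $e^{t\hat L}g$ is continuous by (E3). It is majorized by means of the admissible family $\sup_{0\le t\le T}|\p^\be e^{t\hat L}|$, and $\hat M$ is handled in the same way. By Lemma \ref{lem:mult}, for large $\Phi$,
\begin{equation}\label{lin}
 \|e^{t\hat L}g\|_T\le C_1\|g\|,\quad\|\hat Mf\|_T\le C_1\|f\|_T,\quad\|\D f\|_T\le C_1\|f\|_T,
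\end{equation}
where $C_1$ depends only on $l$, $T$ and the symbols.

Since $\sH'(0)=0$, there is $r>0$ with $C_1^2\tilde\sH(C_1r)\le1/2$. Let $\e:=r/(6C_1)$. If $\|g\|\le3\e$, then by \eqref{Lip} and \eqref{lin} the map
\[
 f\mapsto e^{t\hat L}g+\D\hat\sH(\hat Mf)
\]
sends the ball $\|f\|_T\le r$ into itself, with Lipschitz constant $1/2$. Its fixed point $f[g]$ satisfies $\|f[g]-f[g']\|_T\le2C_1\|g-g'\|$.

Now let $g$ be any lift of $F$. By \eqref{small}, $\|g\|\le3\e$ for large $\la$, so $f[g]$ exists. It is the limit of the iterates $f^j$ starting from $f^0=0$. The distribution $\pi f^{j+1}$ is determined by $F$ and $\pi f^j$, through the right side of \eqref{Duh} on $S_l$. Hence $\pi f[g]$ does not depend on $g,\ka,\Phi,\la$, and it is compatible with decreasing $l$ and $T$. Gluing these distributions, we obtain $U_F(t)\in\cZ^{n_1}$ for all $t\ge0$, satisfying \eqref{Duh}. It is continuous in $t$, because each norm $\|\cdot\|_{l,\Phi,\la}$ is continuous on $\A_l^\ka$.

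Finally, let $P(F),P(F')<\e$. Take a lift $g$ of $F$ with $\|g\|<\e$, and any lift $h$ of $F'-F$ with $\|h\|<2\e$. They lie in a common $\A_l^\ka$, so the left side of the estimate in \eqref{flow} is at most $\|f[g]-f[g+h]\|_T\le2C_1\|h\|$. Taking the infimum over $h$ ends the proof.
\end{proof}

\subsection{Uniqueness}
A continuous curve need not have a majorant, so the contraction does not cover all solutions. We estimate the difference in an $L^2$ norm instead. The coefficient of the difference equation need not be bounded on the torus, but it is small outside a set of exponentially small measure.

\begin{prop}\label{prop:uniq}
Assume {\rm(C-i)}. Two solutions $U,V\in C([0,T];\Y^{n_1})$ of \eqref{Duh} with the same initial data are equal.
\end{prop}
Since $\X\emb\Y$, this completes the proof of Theorem \ref{thm:main}.
\begin{proof}
Write $\sH(z)-\sH(z')=\sB(z,z')(z-z')$, where the matrix $\sB$ is analytic near $0$ and $\sB(0,0)=0$. Let $Z:=U-V$ and $B:=\hat\sB(\hat MU,\hat MV)$. By Lemma \ref{lem:analytic}, the entries of $B$ are in $C([0,T];\Y)$, and
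\[
 Z(t)=\int_0^tK(t-s)G(s)\,ds,\qquad G:=B*\hat MZ.
\]
Fix $l>0$, let $l':=13l$, and let $\Phi$ be large. Implicit constants below are independent of $\la$.

\emph{Step 1: local seminorms.} For $k\in\Z^{d-1}$, let $\T_k$ be the set of $\fy\in\sD(S_l)$ supported in $\{\x^\perp\in k+(-1,1)^{d-1}\}$ and satisfying
\[
 |\p^\al\fy(\x)|\le W_{\Phi,\la}(|\al|,\x_1)\quad\text{for all $\al$ and all $\x\in S_l$}.
\]
Let $\s_k(F):=\sup_{\fy\in\T_k}|F(\fy)|$ and $\s(F):=(\s_k(F))_k$. For $f\in\A_{l'}$, let $b[f]$ be the cell masses of $1_{S_l}\sum_\al W_{\Phi,\la}(|\al|,\x_1)|f_\al|$. Then $\s_k(\pi f)\le\sum_{|j|_\I\le1}b[f]_{k+j}$. So (E2) and \eqref{dual} give
\begin{equation}\label{u1}
 \|\s(F)\|_{(4)}\lec P_{l',\Phi,0}(F),\qquad \s_k(\hat MF)\lec\s_k(F).
\end{equation}
We also claim that, for $F\in\Y$,
\begin{equation}\label{u2}
 \|\s(\pi f*F)\|_{\ell^2}\lec\|b[f]*\s(F)\|_{\ell^2}.
\end{equation}
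Let $\fy\in\T_k$, $\y\in S_l$ with $\y^\perp\in Q_i$, and $\psi:=\p^\al\fy(\cdot+\y)$. By \eqref{submult}, $|\p^\ga\psi(\x)|\le W(|\al|,\y_1)W(|\ga|,\x_1)$ for $\x_1>0$. Take $\om\in\sD((-1,1)^{d-1})$ with $0\le\om\le1$ whose integer translates sum to $1$. By (Y-i),
\[
 F(\psi)=\lim_{\e\to+0}\sum_{|j|_\I\le2}F\big(\om(\x^\perp-(k-i+j))X_\e\psi\big).
\]
These cut-offs form a bounded set in $\sM$. By \eqref{dual}, the $j$-th test function belongs to $2W(|\al|,\y_1)\T_{k-i+j}$. Inserting this into \eqref{conv} gives $\s_k(\pi f*F)\le2\sum_{|j|_\I\le2}(b[f]*\s(F))_{k+j}$, and \eqref{u2} follows.

\emph{Step 2: the Duhamel integral.} We show, uniformly in $k$, that
\begin{equation}\label{u3}
 \|\s_k(Z)\|_{L^2(0,T)}\lec\|\s_k(G)\|_{L^2(0,T)}.
\end{equation}
Let $h:[0,T]\to[0,\I)$ and $t\mapsto\fy_t\in\T_k$ be step functions. For each component,
\[
 \int_0^Th(t)Z_i(t)(\fy_t)\,dt=\sum_j\int_0^TG_j(s)(\psi_s^{ij})\,ds,\quad \psi_s^{ij}:=\int_s^Th(t)K_{ij}(t-s)\fy_t\,dt.
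\]
Extend $h$ by zero, and let $h^*(s):=\sup_{\tau>0}\tau^{-1}\int_s^{s+\tau}h$. Since $K_\be$ in \eqref{def Ga} is non-increasing in time,
\[
 \int_s^Th(t)K_\be(t-s,\x)\,dt\le h^*(s)\Ga_\be(\x).
\]
By \eqref{dual}, $\psi_s^{ij}\in Ch^*(s)\T_k$. As $Z_i$ is uniformly continuous for the seminorm $\s_k$, we can choose $\fy_t$ so that $\re Z_i(t)(\fy_t)$ approximates $\s_k(Z_i(t))$ uniformly. Hence $\int h\,\s_k(Z)\lec\int h^*\s_k(G)$. The Hardy-Littlewood maximal theorem and duality give \eqref{u3}.

\emph{Step 3: the coefficient.} Let $0<\e<1$. By \eqref{small} and Dini's theorem, there is $\la_0$ with $P_{l',\Phi,\la_0}(B(t))<\e$ for all $t\in[0,T]$. Let $n\in\N$ and $\la:=\la_0+2n/l$. Fix $t$, and choose a lift $f\in\A_{l'}$ of an entry of $B(t)$ such that
\[
 [\nu]_{l'}\le\e,\qquad\nu:=\sum_\al W_{\Phi,\la_0}(|\al|,\x_1)|f_\al|.
\]
For $1\le i\le n$, let $b^i$ be the cell masses of $\nu$ restricted to $(i-1)l/n<\x_1\le il/n$. Then
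\[
 b[f]\le b:=\sum_{i=1}^ne^{-2(i-1)}b^i.
\]
Let $q_i:=\lceil12n/i\rceil$. Then $12\le q_i<13n/i$, so $il/n<l'/q_i$ and $\|b^i\|_{(2q_i)}\le\e$. In particular, $\|b\|_{(8)}\le2\e$. By Chebyshev's inequality, the subset of the torus where $|(b^i)^\vee|>e^i\e$ has measure at most $e^{-2iq_i}\le e^{-24n}$. Hence $|b^\vee|\le5\e$ outside a set of measure at most $ne^{-24n}$. Plancherel and H\"older now give, for any sequence $w\ge0$ with $\|w\|_{(4)}<\I$,
\[
 \|b[f]*w\|_{\ell^2}\le\|b^\vee w^\vee\|_{L^2}\le5\e\|w\|_{\ell^2}+2n^{1/8}e^{-3n}\|w\|_{(4)}.
\]
Taking $w=\s(Z(t))$ and using \eqref{u1} and \eqref{u2}, we obtain
\[
 \|\s(G(t))\|_{\ell^2}\lec\e\|\s(Z(t))\|_{\ell^2}+n^{1/8}e^{-3n},
\]
with a constant independent of $t$, $\e$ and $n$.

\emph{Step 4: conclusion.} Fix $\e$ small. The norm $\|\s(Z)\|_{L^2_t\ell^2}$ is finite by \eqref{u1}, so \eqref{u3} and Step 3 show that it is $O(n^{1/8}e^{-3n})$. Let $\fy\in\sD(S_l)$ be supported in some $\{\x^\perp\in k+(-1,1)^{d-1}\}$, with $|\fy|\le1$. By Lemma \ref{lem:W}, we may assume that $\Phi$ was chosen so large that $e^{-\la l}\fy\in\T_k$ for all $\la\ge0$. Since $e^{\la l}=e^{\la_0l}e^{2n}$,
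\[
 \|Z(t)(\fy)\|_{L^2(0,T)}\lec e^{\la_0l}n^{1/8}e^{-n}\to0\quad(n\to\I).
\]
Thus $Z=0$ on every $S_l$, and so $Z=0$.
\end{proof}

\begin{rem}
The solution map in \cite[Theorem 1.2]{NW} is also topologically continuous. There the data are supported in a closed additive semigroup $\cR\subset\R^d_{\ge0}$ with every $\cR\cap\R^d_{<l}$ bounded. The symbols are smooth near $\cR\cap\R^d_{>0}$ and bounded as $\x\to0$. Multiply them by a smooth cut-off to a sufficiently thin neighborhood of $\cR\cap\R^d_{>0}$. Since $\cR\cap\{\x_1=0\}\subset\{0\}$, the new symbols are in $\sM$, so (C-i) holds in both time directions. Solutions supported in $\cR$ are unaffected, and Theorem \ref{thm:main} applies to them.
\end{rem}

\section{Optimality of the space and of the coefficients}\label{s:opt}
We first prove Theorem \ref{thm:max}. If $F\in\Y$, then $F^\flat\in\Y$, because a reflected cube is covered by $2^{d-1}$ cubes. So (2) holds with $F_j:=I_{1/j}F$, by Lemma \ref{lem:dense} and Theorem \ref{thm:main}.

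Conversely, assume (2). For $a\in\sM$ and $\fy\in\sD(\R^d)$, let
\[
 J_{j,n}(a):=\big((aF_j)*(aF_j)^\flat\big)^{*n}(\fy).
\]
This is a continuous homogeneous polynomial of degree $2n$ on $\sM$. Solving \eqref{model} explicitly, we find
\[
 \hat u_3(t)(\fy)=\sum_{n\ge1}z^nJ_{j,n}(a),\qquad z=i-ie^{it}.
\]
For each $j$ the sum is finite, since $F_j\in\sD_{>0}$. So these polynomials in $z$ are bounded on the disc $|z-i|\le1$, uniformly in $j$. Replacing $a$ by its complex multiples, we see that they are bounded on each disc $|z-c|<|c|$ with $c\ne0$. Finitely many such discs cover any circle $|z|=R$. Cauchy's estimate gives
\begin{equation}\label{J}
 \sup_{j,n}R^n|J_{j,n}(a)|<\I\quad\text{for all }R>0,\ a\in\sM,\ \fy\in\sD(\R^d).
\end{equation}
Since $J_{j,n}(a)$ is the coefficient of $z^{2n}$ in $J_{j,n}(a'+za)$, we also have
\begin{equation}\label{lead}
 |J_{j,n}(a)|\le\max_{|z|=1}|J_{j,n}(a'+za)|\qquad(a,a'\in\sM).
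\end{equation}

\subsection{Necessity of the decay at the boundary}
We claim that for each $l>0$,
\begin{equation}\label{unif}
 \lim_{n\to\I}\sup_j\|1_{S_{l/n}}F_j\|_{(2n)}=0.
\end{equation}
Otherwise there are $\e>0$, $n_i\to\I$ and $j_i$ such that $G_i:=F_{j_i}$ satisfies $\|1_{S_{l/n_i}}G_i\|_{(2n_i)}>\e$. Passing to a subsequence, we may assume that $\supp G_i\subset\{\x_1>l/n_{i+1}\}$. There are test functions $a_i$ supported in $\{l/n_{i+1}<\x_1<l/n_i\}$ such that
\[
 |a_i|\le1,\qquad a_iG_i\ge0,\qquad\|a_iG_i\|_{(2n_i)}>\e.
\]
Indeed, it suffices to multiply $\overline{G_i}(|G_i|^2+\de)^{-1/2}$, with $\de>0$ small, by a cut-off which nearly exhausts that slab.

Take $\fy\ge0$ equal to $1$ on $[0,2l]\times[-1,1]^{d-1}$. The positive measure $\nu_i:=(a_iG_i)^{*n_i}$ is carried by $S_l$. Keeping only pairs of points in the same cell, and then using \eqref{cells}, we get
\[
 J_{j_i,n_i}(a_i)=(\nu_i*\nu_i^\flat)(\fy)\ge\|\nu_i\|_{(2)}^2\ge n_i^{-2(d-1)}\e^{2n_i}.
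\]
By \eqref{lead}, we may choose $z_1,z_2,\dots$ on the unit circle, one after another, such that $|J_{j_i,n_i}(\sum_{k\le i}z_ka_k)|\ge J_{j_i,n_i}(a_i)$. The supports of the $a_k$ are disjoint, compact, and approach the boundary, so $a:=\sum_kz_ka_k\in\sM$. The terms with $k>i$ vanish on $\supp G_i$. Hence $|J_{j_i,n_i}(a)|\ge n_i^{-2(d-1)}\e^{2n_i}$ for all $i$. This contradicts \eqref{J} for $R>\e^{-2}$, and proves \eqref{unif}.

By \eqref{unif}, the $F_j$ are bounded in $L^1_{loc}(\R^d_{<s})$ for some $s>0$. So $F$ is a Radon measure $\fm$ there, supported in $\x_1\ge0$. The total variation is lower semicontinuous on the open sets $(-\I,l/n)\times(k+(-1,1)^{d-1})$. Hence Fatou's lemma gives, for $l/n<s$,
\[
 \|1_{\{\x_1<l/n\}}\fm\|_{(2n)}\le2^{d-1}\sup_j\|1_{S_{l/n}}F_j\|_{(2n)}\to0\quad(n\to\I).
\]
The left side is at least $|\fm|(\{0\}\times Q_k)$ for every $k$, so $\fm$ has no mass on the boundary. This proves (Y-i).

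\subsection{Necessity of the bounds on slabs}
Fix $l>0$ and $p=2n$. By (Y-i), $X^\de F$ is a measure with $\|X^\de F\|_{(p)}<\I$ for some $\de>0$. It remains to represent $X_\de X^lF$. Take $\fy$ equal to $1$ on $[0,4nl]\times[-\frac13,\frac13]^{d-1}$, and to $0$ where $|\x^\perp|_\I\ge\frac23$.

The functions in $\sM$ supported in $\de\le\x_1\le2l$ form a Fr\'echet space with the norms $\|\cdot\|_m$. By \eqref{J} and Baire's theorem, $\sup_j|J_{j,n}|$ is bounded on some ball of one of these norms. By \eqref{lead} and homogeneity, there are $m$ and $C$ such that, on this space,
\begin{equation}\label{Baire}
 \sup_j|J_{j,n}(a)|\le C\|a\|_m^{2n}.
\end{equation}

Choose $\om\in\sD(\R^{d-1})$ supported in $|\x^\perp|_\I\le\frac1{6n}$, whose translates by $\frac1{6n}\Z^{d-1}$ sum to $1$. Fix $c\in\frac1{6n}\Z^{d-1}\cap[0,1)^{d-1}$. For $k\in\Z^{d-1}$, let
\begin{align*}
 \om_k(\x)&:=X_\de X^l\om(\x^\perp-c-k),\\
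 A_k&:=\sup\{|F(\om_k\phi)|\mid\phi\in\sD(\R^d),\ \|\phi\|_m\le1\}.
\end{align*}
Let $a=\sum_k\om_k\phi_k$ be a finite sum with $\|\phi_k\|_m\le1$ and $F(\om_k\phi_k)\ge0$. Then $\|a\|_m\lec1$, independently of the number of terms. If $\x^i\in\supp\om_{k_i}$ for $1\le i\le2n$, then the orthogonal part of $\sum_{i\le n}\x^i-\sum_{i>n}\x^i$ is within $\frac13$ of the lattice point $\sum_{i\le n}k_i-\sum_{i>n}k_i$. By the choice of $\fy$,
\[
 J_{j,n}(a)=\sum_{k_1+\dots+k_n=k_{n+1}+\dots+k_{2n}}\ \prod_{i=1}^{2n}F_j(\om_{k_i}\phi_{k_i}).
\]
Letting $j\to\I$ in \eqref{Baire} and taking the supremum over the $\phi_k$, we obtain $\|A\|_{(p)}<\I$. By (R), $\om_kF=\sum_{|\al|\le m}\p^\al\mu_{k,\al}$, where $\mu_{k,\al}$ is supported in $|\x^\perp-k|_\I\le2$ and has total variation $\lec A_k$. Thus $\|\sum_k\mu_{k,\al}\|_{(p)}\lec\|A\|_{(p)}$. Summing over the finitely many $c$ gives (Y-ii), and Theorem \ref{thm:max} is proved.

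\subsection{Necessity of the condition on the coefficients}
\begin{proof}[Proof of Theorem \ref{thm:coeff}]
The sufficiency of (C-i) is contained in \eqref{lin}. For the necessity, we first show the following. If a family of functions $a$ is bounded in $C^\I(\R^d_{>0})$, and $\{aF\}$ is bounded in $\Y$ for each $F\in\X$, then the family is bounded in $\sM$.

If not, there are $\al$, members $a_j$ and points $\x^j$ with $|\p^\al a_j(\x^j)|\ge4^j$. These points leave every compact subset of $\R^d_{>0}$. Passing to a subsequence, we may assume one of two alternatives:
\begin{itemize}
\item the $\x^j$ lie in some $\{1/n<\x_1<n\}$, at mutual distances at least $2$;
\item $\al=0$ and $\x_1^{j+1}<\x_1^j/4<1/4$ for all $j$.
\end{itemize}
In both cases $F:=\sum_j2^{-j}\p^\al\de_{\x^j}\in\X$. Also, there is a sequence $\fy_j\in\sD_{>0}$, bounded in $\sM$, with disjoint supports of diameter at most $1$ in a fixed slab, such that $\fy_j=1$ near $\x^j$. Then $|(a_jF)(\fy_j)|\ge2^j$. On the other hand, if $g$ is a lift of $G\in\Y$, then $G(\fy_j)$ is the integral of the measure $(\fy_jg)_0$. So (E2) and Lemma \ref{lem:mult} give $\sup_j|G(\fy_j)|\lec P(G)$ for some seminorm $P$. This contradicts the boundedness of $\{a_jF\}$.

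Applying this to the entries of $\hat M$, and to those of $e^{t\hat L}$ (take $G=0$ in the theorem), we get the first part of (C-i). Taking $F=0$ and $t=1$, we find that $\int_0^1\phi(1-s)K(s,\cdot)\,ds$ has entries in $\sM$ for every $\phi\in C([0,1])$. The functional $\phi\mapsto\int_0^1\phi(1-s)\p^\al K_{ij}(s,\x)\,ds$ has norm $\int_0^1|\p^\al K_{ij}(s,\x)|\,ds$. So the uniform boundedness principle gives the rest of (C-i).
\end{proof}

\section{Examples of data and equations}\label{s:ex}
Let $d\ge2$ in this section.

\subsection{The endpoint Sobolev space}
\begin{proof}[Proof of Corollary \ref{cor:Hs}]
Let $\supp F\subset\R^d_{\ge0}$ and $g:=\LR{\x}^{(d-1)/2}F\in L^2$. By Cauchy-Schwarz, the cell masses of $1_{S_\e}F$ satisfy
\[
 b_k\lec\e^{1/2}\LR{k}^{-(d-1)/2}\|g\|_{L^2((0,\e)\times Q_k)}.
\]
For even $p\ge4$, let $1/r:=1/2-1/p$. Then $r/2\ge1+2/p$, so $\sum_k\LR{k}^{-(d-1)r/2}\lec p$. The Hausdorff-Young and H\"older inequalities give
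\begin{equation}\label{end}
 \|1_{S_\e}F\|_{(p)}\le\|b\|_{\ell^{p'}}\lec(\e p)^{1/2}\|g\|_{L^2(S_\e)},
\end{equation}
and the resulting bound extends to $p=2$ by monotonicity. With $\e=l$ we get (Y-ii). With $\e=l/p$, the thinness of the slab cancels the growth $p^{1/2}$ exactly, and $\|g\|_{L^2(S_{l/p})}\to0$ gives (Y-i). The embedding is continuous, since $P_{l,\Phi,0}(F)\le C_d[F]_{3l}\lec l^{1/2}\|g\|_{L^2}$.

For the converse, integrating over $|y|\ll1/R$ on the torus shows that
\begin{equation}\label{lower}
 \|b\|_{(p)}\gec R^{-(d-1)/p}\sum_{|k|\le R}b_k\qquad(b\ge0,\ R\ge1),
\end{equation}
uniformly in $p$. If $s<\frac{d-1}2$, take $\max(0,s+\frac{d-1}2)<\ga<d-1$ and, following \cite[Section 6.3]{NW}, let $F:=1_{(1,2)}(\x_1)\LR{\x^\perp}^{-\ga}\in\F H^s$. If $F$ were in $\Y$, then testing (Y-ii) against the translates of a bump function would give $\|\LR{k}^{-\ga}\|_{(p)}<\I$ for all $p$. This contradicts \eqref{lower} for large $p$.
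\end{proof}

The condition (Y-i) is not a consequence of (Y-ii) and bounded density. For example, $1_{S_1}\LR{\x^\perp}^{1-d}$ satisfies (Y-ii) by Hausdorff-Young, but \eqref{lower} with $R=e^p$ shows that it violates (Y-i).

\subsection{Periodic data}
Sparse spectra require much less regularity. Let
\[
 u_0(x)=\sum_{j\ge1}j^{-1}e^{i(x_1+2^jx_2)}.
\]
Lacunary series with square summable coefficients belong to every $L^p$, $p<\I$ \cite[Chapter V]{Zy}. Hence $\hat u_0\in\Y$. But $\hat u_0\notin\X$, as $\sum j^{-1}=\I$, and $u_0\notin H^s(\mathbb T^d)$ for any $s>0$.

\subsection{Quasi-linear diffusion}
Consider the porous medium or fast diffusion equation $u_t=\De(u^m)$ around a constant $u_*\ne0$ with $\re c>0$, where $c:=mu_*^{m-1}$. For $v=u-u_*$ it reads
\[
 v_t=c\De v+\De\sH(v),\qquad\sH(v):=(u_*+v)^m-u_*^m-cv.
\]
In \cite[Section 8]{NW} it is solved for Fourier support in conical regions. On the whole half space, (C-s) fails. However, $|\p^\al e^{-ct|\x|^2}|\lec e^{-(\re c)t|\x|^2/2}$ for $0\le t\le1$, and so
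\[
 \int_0^1|\p^\al(|\x|^2e^{-ct|\x|^2})|\,dt\lec\int_0^1\LR{\x}^2e^{-(\re c)t|\x|^2/2}\,dt\lec1.
\]
Thus (C-i) holds. By Theorem \ref{thm:main}, the equation for $v$ is globally wellposed for $t\ge0$ in $\F^{-1}\X$ and in $\F^{-1}\Y$, with no conical restriction.

\end{document}
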